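# One-Loop Integrands of Less-Supersymmetric Yang-Mills for All Helicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed formulae for the color-ordered one-loop integrands of pure Yang-Mills theory with $\mathcal N=0,1,2$ supersymmetries, for any number of particles and any helicities. Every box, triangle and massive bubble coefficient is an explicit, finite linear combination of components of the quadruple cuts of the $\mathcal N=4$ theory. The reason is that the restriction of the states crossing a double cut can be moved onto the external legs, where it becomes an operator polynomial in the loop momentum. No reference vector appears, and no tree amplitude has to be expanded at infinity. For $\mathcal N=1,2$ the result can be written in a pure basis whose only UV-divergent elements are the bubbles. With a mass in the loop, the same formulae give the rational terms of the $\mathcal N=0$ theory.

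## 1 Introduction and Overview

Generalized unitarity [1,2] has completely determined the one-loop integrands of maximally supersymmetric Yang-Mills theory (sYM). They are fixed by their quadruple cuts, which are known for every multiplicity and N$^k$MHV degree as sums of on-shell functions [3,4]. With less supersymmetry the integrand has poles at infinite loop momentum, and triangles and bubbles need coefficients of their own.

Bourjaily, Herrmann, Langer, Patatoukos, Trnka and Zheng [5] built a prescriptive basis for the space $\mathfrak B_2^{(4)}$ of integrands with bubble power-counting, which is the space needed for $\mathcal N=1,2$. They found the coefficients for all MHV amplitudes and for the split-helicity six-point NMHV amplitude. Their basis depends on a reference vector $p_X$, and some of its triangles are impure or UV-divergent.

After integration, more is known. For $\mathcal N=1$ there are all-multiplicity formulae for MHV [1], split-helicity [6] and NMHV gluon amplitudes [7]. For $\mathcal N=0$ the MHV amplitudes are complete [8]. General methods extract any given coefficient from products of trees [9–14], by an expansion or a fit carried out for each cut and helicity assignment. Integrands can also be generated from CSW diagrams [15] or by recursion in surface kinematics [16].

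The closest recent work concerns on-shell diagrams. Bourjaily [17] packaged all helicity components of the $\mathcal N<4$ leading singularities into generalized superfunctions, and posed analytic expressions for all one-loop amplitudes as the next goal. Poles at infinity of such diagrams have been expressed as derivatives of non-planar diagrams [18,19].

In this work we show that at one loop these poles carry no information beyond the $\mathcal N=4$ quadruple cuts. The argument has two steps.

1. Each massive double cut of the $\mathcal N<4$ theory is obtained from the $\mathcal N=4$ cut, *after* its state sum has been done, by a universal operator on the external Grassmann variables. This is eq. (3.6).
2. The operator is polynomial in the loop momentum, and a polynomial times a box can be reduced in closed form.

The outcome is the integrand (4.4)–(4.7) for all multiplicities and helicities. For $\mathcal N=1,2$ every coefficient fits on one line, eq. (4.12). For $\mathcal N=0$, adding (4.15) gives the complete gluon amplitude through $O(\epsilon^0)$.

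Several ingredients are borrowed. The numerators of the basis are those of [9], the chiral boxes those of [3], and the averaged bubble functional that of [12]. Ward identities were used to eliminate the Grassmann variables of two legs in [12,20]. For all-plus helicities, the massive version of step 1 reduces to the dimension-shift relation conjectured in [21] and proved in [22]. To our knowledge, the operator identity and the resulting coefficient formulae are new.

Terms with no massive double cut, such as bubbles on external legs, integrate to zero and are not fixed by our argument. For $\mathcal N=1,2$, either of the two conventions proposed in [5] can be added to our integrand unchanged.

### Organization and Outline

Section 2 describes the cuts and the basis. Section 3 derives the operator identity. Section 4 states and proves the general result, makes it explicit for $\mathcal N=1,2$, checks it at four points and extends it to rational terms. Section 5 lists open problems. Appendix A contains the one longer computation, the bubble coefficient of a single box.

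## 2 A Reference-Free Basis of Integrands at One Loop

Take $n\geq4$ generic, incoming, massless momenta $p_a=x_{a+1}-x_a$. The inverse propagators are
$$D_a=(y-x_a)^2-\mu^2 ,$$
and the measure $d^{4-2\epsilon}y/(i\pi^{2-\epsilon})$ is left implicit. The mass $\mu$ is zero except in section 4.4. We keep it in section 2.1 so that the formulae can be reused there.

### 2.1 Double, Triple and Quadruple Cuts

A channel $(i,j)$ is *massive* if $i$ and $j$ are not adjacent. For such a channel we write
$$L=\{i,\dots,j-1\},\qquad P=x_j-x_i,\qquad s=P^2,\qquad \ell=y-x_i .$$
Its double cut $D_i=D_j=0$ is a complex sphere,
$$y=\tfrac12(x_i+x_j)+R\,\mathbf z,\qquad \mathbf z\cdot P=0,\qquad \mathbf z^2=1,\qquad R^2=\mu^2-s/4 .\tag{2.1}$$
Every triangle and every box contains a massive channel.

Now add a third label $k$, forming the triangle $\tau=\{i,j,k\}$. Let $v_k$ be the part of $x_k-x_i$ orthogonal to $P$. Let $e_\pm$ be null vectors orthogonal to $P$ and $v_k$, with $2e_+\cdot e_-=1$. The double cut then reads
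$$y=\frac{x_i+x_j}{2}-\frac{\zeta\,v_k}{2v_k^2}+w_+e_++w_-e_-,\qquad w_+w_-=R^2\Big(1-\frac{\zeta^2}{\gamma_k^2}\Big),\tag{2.2}$$
and on it
$$D_k=\zeta-\zeta_k,\qquad \zeta_k=-(x_k-x_i)\cdot(x_k-x_j),\qquad \gamma_k^2=4R^2v_k^2 .\tag{2.3}$$
The sphere is covered by the lines
$$w_\pm=R\,u^{\pm1}(1\pm\zeta/\gamma_k),\qquad u\ \text{fixed}.\tag{2.4}$$
The two signs of $\gamma_k$ give its two families of lines. Motion along a line is a BCFW shift of the two cut legs.

The triple cut is the conic $\zeta=\zeta_k$, with center $y_\tau$ at $w_\pm=0$. If $\mu=0$ and the triangle has a massless corner, the conic is a pair of lines meeting at $y_\tau$. In every case, $1$ and $w_\pm^m$ with $m\ge1$ form a basis of the polynomials on it. Off the cut we set $w_\pm=2e_\mp\cdot(y-x_i)$.

A box $\{i,j,k,l\}$ has two quadruple-cut solutions, $y_\sigma$ and $y_{\bar\sigma}$. The label $\sigma$ will specify both the box and the solution, and $\sigma\supset\tau$ means that the box contains the triangle $\tau$. Define
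$$\nu_\sigma(y)=\frac12\left(1+\frac{\varepsilon(y-x_i,P,v_k,v_l)}{\varepsilon(y_\sigma-x_i,P,v_k,v_l)}\right),\tag{2.5}$$
which equals $1$ at $y_\sigma$ and $0$ at $y_{\bar\sigma}$. Also define
$$\alpha_\pm=-2e_\pm\cdot v_l,\qquad w_\pm^\sigma=w_\pm(y_\sigma),\qquad J_{\tau\sigma}=\alpha_+w_+^\sigma-\alpha_-w_-^\sigma .\tag{2.6}$$
For generic kinematics, the Gram determinants are non-zero ($v_k^2\neq0$, $\alpha_\pm\ne0$), the two solutions are distinct ($J_{\tau\sigma}\neq0$), and no fifth propagator vanishes at $y_\sigma$.

On the conic we have
$$D_l=\sum_\pm\alpha_\pm(w_\pm-w^\sigma_\pm),\qquad 2J_{\tau\sigma}\,\nu_\sigma=\sum_\pm\pm\,\alpha_\pm(w_\pm+w^\sigma_\pm).$$
Cross-multiplying and using $w_+w_-=w_+^\sigma w_-^\sigma$ gives the identity
$$(w_\pm-w_\pm^\sigma)\,\frac{\nu_\sigma}{D_l}=\pm\,\frac{w_\pm+w_\pm^\sigma}{2J_{\tau\sigma}} ,\tag{2.7}$$
which holds on degenerate conics as well.

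### 2.2 The Basis and its UV/IR Stratification

Following [9], we use the numerators $\nu_\sigma$ for boxes and $1,w_\pm^m$ for triangles. For massive bubbles we use harmonic polynomials in the part of $\ell$ orthogonal to $P$. By symmetry of the transverse space, only the constant part of each numerator survives integration. The constant part of $\nu_\sigma$ is $\tfrac12$.

For $\mathcal N=1,2$ we need only $m\le1$ and constant bubble numerators, and we include the $n$ massless bubbles. This leaves two numerators per box, three per triangle and one per bubble. They lie in $\mathfrak B_2^{(4)}$ and are independent on their cuts, so by the count in [5] they form a basis of it.

The boxes become IR-finite if $\nu_\sigma$ is replaced by
$$\hat\nu_\sigma=\nu_\sigma-\frac12\sum_\tau\frac{D_l(y)}{D_l(y_\tau)} .\tag{2.8}$$
Here $\tau$ runs over the triangles of the box that have a massless corner, and $l$ is the label omitted from $\tau$. Each collinear line contains two of the points $y_\tau$. The function $\hat\nu_\sigma$ is affine on that line and vanishes at both points, so it vanishes on the whole line. Up to normalization these are the chiral boxes of [3,5], which are pure and of weight two.

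The triangles with numerator $w_\pm$ fall off as $\ell^{-5}$. They vanish on the plane of the triangle, which contains its soft and collinear regions. They are therefore locally finite, and they integrate to zero. Thus all elements, suitably normalized, are pure in the sense of [5], and only the bubbles are UV-divergent.

It was noted in [5] that a basis with these properties exists, but appears not to be prescriptive. The obstacle is the bubble contour used there, which evaluates the double cut at infinity in two directions selected by $p_X$. Along the line (2.4), $w_\pm/D_k$ tends to $\pm Ru^{\pm1}/\gamma_k$, which is not zero.

To remove it, take real kinematics with $P$ timelike and average over the direction of $p_X$ in the rest frame of $P$. This gives the functional of [12]. It averages $u$ uniformly over the Riemann sphere and so annihilates $u^{\pm1}$. It also annihilates boxes and scalar triangles, whose double cuts vanish at infinity. The numerators $w_\pm$ vanish on the scalar-triangle and massless-bubble contours of [5], and they are dual to the double poles at $w_\pm\to\infty$. The basis is therefore prescriptive once the averaged contour is admitted.

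## 3 Cuts of $\mathcal N<4$ Yang-Mills Theory from those of $\mathcal N=4$

We use on-shell superspace with variables $\eta_a^A$, $A=1,\dots,4$, and the convention $\langle a|p_c|b]=\langle ac\rangle[cb]$, $\langle a|K|a]=2p_a\cdot K$. We rely on three standard facts about color-ordered trees.

* **(T1)** Their only singularities are simple poles in planar channels, on which they factorize.
* **(T2)** The $\mathcal N=4$ trees are annihilated by $\sum_a\lambda_a\eta_a^A$ and $\sum_a\tilde\lambda_a\,\partial/\partial\eta_a^A$, and each monomial in them has equal degree in the four $\eta^A$. The states of the pure theory with $\mathcal N<4$ are those containing either all or none of the $\eta^A$ with $A>\mathcal N$. Its trees are the corresponding components of the $\mathcal N=4$ trees [14].
* **(T3)** The $\mathcal N=4$ trees vanish at infinity under a supersymmetric BCFW shift of two legs [12,23].

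Let $I$ be the set of external legs in the negative-helicity multiplet. We write $[\,\cdot\,]_I$ for the coefficient of $\prod_{A>\mathcal N}\prod_{a\in I}\eta_a^A$.

### 3.1 The Box Expansion of the $\mathcal N=4$ Cut

Let $\mathcal C_{ij}$ be the $\mathcal N=4$ double cut in a massive channel. It is the state sum of two trees $A_LA_R$, normalized as $D_iD_j$ times the integrand. Let
$$d_\sigma=D_kD_l\,\mathcal C_{ij}\big|_{y=y_\sigma}$$
be the quadruple cut. By (T1) it is the state sum of four trees, with no Jacobian included. Then
$$\mathcal C_{ij}=\sum_{\sigma\supset\{i,j\}}\frac{d_\sigma\,\nu_\sigma}{D_kD_l},\qquad\qquad\sum_{\sigma\supset\tau}\frac{d_\sigma}{J_{\tau\sigma}}=0 .\tag{3.1}$$
This is the familiar no-triangle property. We include its short proof because we need this precise form, also for $\mu\ne0$.

By (T1), $G=\mathcal C_{ij}\prod_{k\ne i,j}D_k$ is a polynomial on the sphere. The Grassmann part of a BCFW shift of the cut legs is a change of variables with unit Jacobian. So (T3) gives $\mathcal C_{ij}=O(|y|^{-2})$ on a generic line, and $\deg G\le n-4$. Hence the triple cut $G/\prod_{l\notin\tau}D_l$ vanishes at both ends of the conic.

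Subtract $\sum_{\sigma\supset\tau}d_\sigma\nu_\sigma/D_l$ from the triple cut. The difference has no poles. By (2.7) it tends to $\mp\frac12\sum_\sigma d_\sigma/J_{\tau\sigma}$ as $w_\pm\to\infty$. A polynomial on the conic that is bounded at both ends is constant, so the two limits agree and the difference is zero. This proves the second identity. It also shows that the two sides of the first identity differ by a polynomial. That polynomial vanishes at infinity, so it is zero.

### 3.2 State Sums as Operators on External Legs

The tree $A_L$ has the external legs $L$ and two cut legs, with incoming momenta $p_{1'}=\ell-P$ and $p_{2'}=-\ell$. Fix an index $A$, write $\partial_a=\partial/\partial\eta_a^A$, and set
$$q=\sum_{a\in L}\langle a\,2'\rangle\,\eta_a,\qquad \bar q=\sum_{b\in L}[2'\,b]\,\partial_b .$$
Contracting the Ward identities with the spinors of leg $2'$ removes that leg from them:
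$$q\,A_L=-\langle1'2'\rangle\,\eta_{1'}A_L,\qquad \bar q\,A_L=-[2'1']\,\partial_{1'}A_L .\tag{3.2}$$
Since $q$ anticommutes with $\partial_{1'}$,
$$q\bar q\,A_L=[2'1']\,\partial_{1'}\,q\,A_L=-s\;\partial_{1'}\eta_{1'}A_L .\tag{3.3}$$
The operator $\partial_{1'}\eta_{1'}$ projects onto the states of leg $1'$ that do not contain $\eta^A$. Acting on $A_L$, it therefore equals
$$\mathsf N^A(y)=\frac1s\sum_{a,b\in L}\langle a|\ell|b]\;\eta_a^A\frac{\partial}{\partial\eta_b^A}\, .\tag{3.4}$$

The operators $\mathsf N^A$ involve only external Grassmann variables and are linear in $\ell$. They commute with each other, with operators on the cut legs, with $A_R$ and with the state sum. Consequently
$$\Pi_{ij}(y)=\prod_{A>\mathcal N}\mathsf N^A+\prod_{A>\mathcal N}\big(1-\mathsf N^A\big)\tag{3.5}$$
can be applied outside the state sum, and it restricts leg $1'$ to the states of the $\mathcal N$-supersymmetric theory. If the external states also belong to that theory, the equality of degrees in (T2) forces leg $2'$ to belong to it as well. Its double cut is thus
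$$\boxed{\;\mathcal C^{(\mathcal N)}_{ij}=\big[\,\Pi_{ij}(y)\;\mathcal C_{ij}(y)\,\big]_I\;}\tag{3.6}$$
This covers singlet and non-singlet helicity flows at once. The operator must be applied before the truncation $[\,\cdot\,]_I$.

For $\mathcal N=3$ we have $\Pi_{ij}=1$, as expected. For $\mathcal N=2$ it is quadratic in $y$. It is also quadratic for $\mathcal N=1$, because the cubic terms cancel. For $\mathcal N=0$ it is quartic.

### 3.3 Action on On-Shell Functions

The part of $d_\sigma$ with $K=|I|$ is a known finite sum of terms $g\,\delta^{K\times4}(C\cdot\eta)$, where $g$ is bosonic and $C$ is a $K\times n$ matrix [3,4]. Let $\Delta$ be the minor of $C$ on the columns $I$, and let $\Delta_{a\to b}$ be that minor with column $a$ replaced by column $b$.

The coefficient of $\prod_{c\in I}\eta_c$ in $\eta_a\partial_b\,\delta^K(C\cdot\eta)$ is $\Delta_{a\to b}$ if $a\in I$, and zero otherwise. Hence
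$$\big[\Pi_{ij}\;g\,\delta^{K\times4}(C\cdot\eta)\big]_I=g\,\Big(\Phi^{4-\mathcal N}+(\Delta-\Phi)^{4-\mathcal N}\Big)\,\delta^{K\times\mathcal N}(C\cdot\eta),\tag{3.7}$$
where
$$\Phi(y)=\frac1s\sum_{a\in I\cap L}\;\sum_{b\in L}\langle a|\ell|b]\,\Delta_{a\to b}\;=:\;\ell\cdot V .\tag{3.8}$$

At $y=y_\sigma$, eq. (3.7) has the two-term form found in [5] for MHV boxes and in [17] for general ones. Here the splitting of $\Delta$ is computed from $C$ alone, and it extends linearly over the whole double cut. That extension is what determines the triangles and bubbles.

As an illustration, take MHV amplitudes, with $C=\lambda$ and $I=\{a,b\}$, and let $\ell'=P-\ell$. If $a\in L$ and $b\notin L$, then
$$\phi:=\frac{\Phi}{\Delta}=\frac{\langle a|\ell P|b\rangle}{s\,\langle ab\rangle}=\frac{\langle a\,\ell\rangle\langle b\,\ell'\rangle}{\langle ab\rangle\langle\ell\,\ell'\rangle}.\tag{3.9}$$
If $a$ and $b$ lie on the same side of the cut, $\phi$ is $1$ or $0$ and the cut is that of $\mathcal N=4$. For the NMHV matrix $C_3$ of [5], with $I=\{4,5,6\}$ and $L=\{2,3,4\}$, one has $\Delta_{4\to b}=\langle b|P|1]$. Then $\phi=\langle4|\ell|1]/\langle4|P|1]$, in agreement with the state sum in eq. (3.19) of [7].

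## 4 Amplitude Integrands for All Multiplicities and Helicities

### 4.1 General Structure of the Integrand

For each triangle $\tau$ and each $m\geq1$, define the moments of the $\mathcal N=4$ quadruple cuts,
$$M_{\tau,\pm m}=\pm\sum_{\sigma\supset\tau}\frac{(w_\pm^\sigma)^m}{J_{\tau\sigma}}\;d_\sigma .\tag{4.1}$$
For $\tau=\{i,j,k\}$ with $(i,j)$ massive, insert (2.2) into $\Pi_{ij}$ and eliminate the product $w_+w_-$. This defines operator-valued polynomials in $\zeta$:
$$\Pi_{ij}=\pi_0(\zeta)+\sum_\pm\sum_{m\ge1}w_\pm^m\,\pi_{\pm m}(\zeta).\tag{4.2}$$
Finally, define linear functionals on polynomials in $\zeta$ by
$$\mathsf K_m[\pi]=\frac1{4\gamma_k}\int_0^1\frac{\theta^m\,d\theta}{1-\theta}\Big[\pi\big(\theta\zeta_k+(1-\theta)\gamma_k\big)-\pi\big(\theta\zeta_k-(1-\theta)\gamma_k\big)\Big].\tag{4.3}$$
Since $\Pi_{ij}$ is at most quartic, only the following values are needed:
$$\mathsf K_m[1]=0,\qquad\mathsf K_m[\zeta]=\frac1{2(m+1)},\qquad\mathsf K_m[\zeta^2]=\frac{\zeta_k}{m+2},$$
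$$\mathsf K_m[\zeta^3]=\frac{3\zeta_k^2}{2(m+3)}+\frac{\gamma_k^2}{(m+1)(m+2)(m+3)} .$$

**Theorem.** *Let $\mathcal N\in\{0,1,2\}$ and $n\geq4$, and let $I$ be any helicity assignment. Every massive double cut of the theory, and hence every triple and quadruple cut, is reproduced by the integrand*
$$\mathcal A^{(\mathcal N)}_I=\sum_\sigma\frac{a_\sigma\,\nu_\sigma}{D_iD_jD_kD_l}+\sum_\tau\frac{t_\tau}{D_iD_jD_k}+\sum_{(i,j)\ \mathrm{massive}}\frac{b_{ij}}{D_iD_j},\tag{4.4}$$
*where*
$$a_\sigma=\big[\Pi_{ij}(y_\sigma)\,d_\sigma\big]_I,\tag{4.5}$$
$$t_\tau=\sum_\pm\sum_{m\ge1}\Big[\pi_{\pm m}(\zeta_k)\Big(\tfrac12M_{\tau,\pm m}+\sum_{r=1}^{m-1}w_\pm^{m-r}M_{\tau,\pm r}\Big)\Big]_I .\tag{4.6}$$
*In (4.5) and (4.6), any massive channel $(i,j)$ of the box or triangle may be used. The numerator $b_{ij}$, given by (4.10), is a polynomial of degree at most $\deg\Pi_{ij}-2$. Its constant harmonic, which is the coefficient of the scalar bubble, is*
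$$c_{ij}=\sum_{k\ne i,j}\;\sum_\pm\sum_{m\ge1}\Big[\mathsf K_m[\pi_{\pm m}]\;M_{\{i,j,k\},\pm m}\Big]_I .\tag{4.7}$$

*Proof.* Fix a massive channel. By (3.1) and (3.6), its cut is a sum of terms $Y\nu_\sigma/(D_kD_l)$, where $Y(y)=[\Pi_{ij}(y)d_\sigma]_I$ is a polynomial. We reduce each term separately.

Expand $Y$ as in (4.2) for the triangle $\tau=\{i,j,k\}$, with coefficients $Y_0(\zeta)$ and $Y_{\pm m}(\zeta)$. On the conic, (2.7) shows that $\big(Y-Y(y_\sigma)\big)\nu_\sigma/D_l$ equals the polynomial
$$t_k^\sigma=\sum_\pm\sum_{m\ge1}\pm\frac{Y_{\pm m}(\zeta_k)}{2J_{\tau\sigma}}\,(w_\pm+w_\pm^\sigma)\,\frac{w_\pm^m-(w_\pm^\sigma)^m}{w_\pm-w_\pm^\sigma}.\tag{4.8}$$
Define $t_l^\sigma$ in the same way, and put
$$b^\sigma=\frac{\big(Y-Y(y_\sigma)\big)\nu_\sigma}{D_kD_l}-\frac{t_k^\sigma}{D_k}-\frac{t_l^\sigma}{D_l}.\tag{4.9}$$
This has no pole along either conic. The sphere is a smooth affine surface, so $b^\sigma$ is a polynomial on it. We set
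$$b_{ij}=\sum_{\sigma\supset\{i,j\}}b^\sigma ,\tag{4.10}$$
extended off the cut as a harmonic polynomial.

Now sum over $\sigma$. The box coefficients are $Y(y_\sigma)=a_\sigma$. For the triangles we use
$$(w+a)\,\frac{w^m-a^m}{w-a}=w^m+2\sum_{r=1}^{m-1}w^{m-r}a^r+a^m .$$
The terms $w^m$ cancel by the second identity in (3.1), and the others give (4.6). So the terms of (4.4) containing $D_iD_j$ reproduce $\mathcal C^{(\mathcal N)}_{ij}$, provided their numerators are computed in the channel $(i,j)$.

These numerators do not depend on that choice. The decomposition just obtained identifies $a_\sigma$ with the quadruple cut of the $\mathcal N$-supersymmetric theory. It identifies $t_\tau$ with its triple cut minus $\sum_{\sigma\supset\tau}a_\sigma\nu_\sigma/D_l$. By (T1), both cuts are products of trees and make no reference to a channel. Hence the single integrand (4.4) matches all massive channels.

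On a generic line, the cut and all of its box and triangle terms are $O(|y|^{\deg\Pi_{ij}-2})$. This bounds the degree of $b_{ij}$. Appendix A computes the constant harmonic of each $b^\sigma$, and summing the result (A.1) over $\sigma$ gives (4.7). ∎

In terms of the scalar box, triangle and bubble integrals, the integral of (4.4) is
$$\int\mathcal A_I^{(\mathcal N)}=\sum_{\text{boxes}}\tfrac12(a_\sigma+a_{\bar\sigma})\,I_4+\sum_\tau t_\tau\big|_{w_\pm=0}\,I_3+\sum_{(i,j)}c_{ij}\,I_2 .\tag{4.11}$$
The supersymmetric theories are cut-constructible [1], so for $\mathcal N=1,2$ this is the amplitude through $O(\epsilon^0)$.

### 4.2 Explicit Coefficients for $\mathcal N=1,2$

For these theories the right-hand side of (3.7) equals
$$F\,\big(\Delta^2-(4-\mathcal N)\,\Phi\,(\Delta-\Phi)\big),\qquad F:=g\,\Delta^{2-\mathcal N}\,\delta^{K\times\mathcal N}(C\cdot\eta).$$
Write $V_\pm=V\cdot e_\pm$, with $V$ defined in (3.8). Apart from the factor $(4-\mathcal N)F$, the coefficients in the expansion (4.2) are
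$$\pi_{\pm2}=V_\pm^2,\qquad\pi_{\pm1}=V_\pm\Big(2\Phi(y_\tau)-\Delta-(\zeta-\zeta_k)\frac{V\cdot v_k}{v_k^2}\Big).$$
It follows that $t_\tau=t_\tau^0+t_\tau^+w_++t_\tau^-w_-$ and $b_{ij}=c_{ij}$. Introduce the ratio
$$\rho_{\tau\sigma}=\frac{V_+w_+^\sigma-V_-w_-^\sigma}{J_{\tau\sigma}}=-\frac12\,\frac{\varepsilon(y_\sigma-x_i,P,v_k,V)}{\varepsilon(y_\sigma-x_i,P,v_k,v_l)} .$$
Then the complete list of coefficients is
$$\boxed{\begin{aligned}
a_\sigma&=F\,\Big(\Delta^2-(4-\mathcal N)\,\Phi(y_\sigma)\big(\Delta-\Phi(y_\sigma)\big)\Big),\\
t_\tau^0&=\frac{4-\mathcal N}{2}\sum_{\sigma\supset\tau}F\,\rho_{\tau\sigma}\,\big(\Phi(y_\tau)+\Phi(y_\sigma)-\Delta\big),\\
t_\tau^\pm&=\pm(4-\mathcal N)\sum_{\sigma\supset\tau}F\,\frac{V_\pm^2\,w_\pm^\sigma}{J_{\tau\sigma}},\\
c_{ij}&=-\frac{4-\mathcal N}{4}\sum_{\tau=\{i,j,k\}}\;\sum_{\sigma\supset\tau}F\,\rho_{\tau\sigma}\,\frac{V\cdot v_k}{v_k^2}.
\end{aligned}}\tag{4.12}$$
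In each line a sum over the on-shell functions $(g,C)$ that make up $d_\sigma$ is understood.

These formulae hold for all $n$, all N$^k$MHV degrees and all components of the two supermultiplets. The integrand lies in $\mathfrak B_2^{(4)}$. Any other element of that space with the same massive cuts differs from it only by massless bubbles. To pass to the IR-finite boxes (2.8), add $\frac12\sum_{\sigma\supset\tau}a_\sigma/D_l(y_\tau)$ to $t_\tau^0$ for each triangle with a massless corner.

### 4.3 *Exempli Gratia*: Four-Point Bubble Coefficients

We test (4.7), including the quartic case $\mathcal N=0$, at four points. The $\mathcal N=4$ quadruple cuts are $d_\sigma=-s_{12}s_{23}A^{\rm tree}$. Take the channel $(1,3)$ and $I=\{1,b\}$ with $b=3$ or $4$. The operator $\Pi_{13}$ then multiplies the cut by
$$f(\phi)=\phi^{4-\mathcal N}+(1-\phi)^{4-\mathcal N},$$
with $\phi$ given by (3.9).

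For $k=2$ we have $\zeta_2=\gamma_2=s_{12}/2$. Put $c=\zeta/\zeta_2$, and choose $e_+\propto\lambda_2\tilde\lambda_1$ and $e_-\propto\lambda_1\tilde\lambda_2$. Then
$$\ell=\tfrac{1+c}{2}\,p_1+\tfrac{1-c}{2}\,p_2+w_+e_++w_-e_- .$$
Exactly one solution $\sigma$ has $w_+^\sigma\neq0$. It is fixed by $\langle\ell\,4\rangle=0$ and has $J_{\tau\sigma}=-s_{23}$. Eq. (3.9) becomes
$$\phi=\frac{1-c}{2}+\chi\,\frac{w_+}{w_+^\sigma},\qquad\chi=\frac{\langle14\rangle\langle2b\rangle}{\langle24\rangle\langle1b\rangle},$$
so that $\chi=1$ for $b=4$ and $\chi=-s_{23}/s_{13}$ for $b=3$.

No power of $w_-$ appears, and $M_{\tau,+m}=s_{12}(w_+^\sigma)^mA^{\rm tree}$. The term $k=4$ equals the term $k=2$ by symmetry. Summing over $m$ under the integral (4.3) gives
$$\frac{c_{13}}{A^{\rm tree}}=\int_0^1\frac{d\theta}{1-\theta}\Big[f(\theta\chi)-f(0)-f(1-\theta+\theta\chi)+f(1-\theta)\Big],\tag{4.13}$$
which evaluates to
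$$\frac{c_{13}}{A^{\rm tree}}=\begin{cases}-(4-\mathcal N)\,\chi,&\mathcal N=1,2,\\[2pt]-\frac{14}{3}\chi+3\chi^2-2\chi^3,&\mathcal N=0.\end{cases}\tag{4.14}$$

The first line agrees with the single logarithms in the four-point amplitudes of [5]. The other channel is obtained from $\chi\to1-\chi$. For every $\chi$ the two channels add up to $-(4-\mathcal N)$ in the supersymmetric theories and to $-11/3$ for $\mathcal N=0$. These are the values required by the one-loop beta functions [12,24].

### 4.4 Rational Terms of Pure Yang-Mills Theory

In the four-dimensional helicity scheme, the $\mathcal N=0$ gluon amplitude is (4.11) plus the rational part $\mathcal R$ of the loop of one complex adjoint scalar [1]. Give that scalar a mass $\mu$, and let $X^{[m]}$ denote the coefficient of $\mu^m$ in the expansion of $X$ at large $\mu$. It is known [25,26] that, in our normalization,
$$\mathcal R=-\frac1{12}\sum_{\text{boxes}}(a_\sigma+a_{\bar\sigma})^{[4]}+\frac12\sum_\tau\big(t_\tau|_{w_\pm=0}\big)^{[2]}-\frac16\sum_{(i,j)}s\;c_{ij}^{[2]},\tag{4.15}$$
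where the coefficients are those of the massive scalar loop. We now show that (4.5)–(4.7) give these coefficients too.

Consider maximal sYM in six dimensions, with four-dimensional external momenta and loop momentum $\ell=(y-x_i,\mu,0)$, as in [27]. This is $\mathcal N=4$ sYM on the Coulomb branch with a massive multiplet in the loop. Its trees satisfy (T1), and they satisfy (T3) by [28]. Hence (3.1) holds with $d_\sigma$ the massive quadruple cuts.

In the superspace of [29], a particle has momentum $p^{MN}=\lambda^M\lambda'^N-\lambda'^M\lambda^N$, with $M,N=1,\dots,4$. Its chiral supercharges are
$$\mathcal Q^M=\lambda^M\eta+\lambda'^M\eta',\qquad\bar{\mathcal Q}^N=\lambda'^N\partial_\eta-\lambda^N\partial_{\eta'} .$$
An antichiral copy acts on two further Grassmann variables. Let $h$ and $\tilde h$ be the degrees of a state in the two pairs of variables. Gluons have $h=\tilde h=1$, and the four real scalars are the states with $h,\tilde h\in\{0,2\}$.

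Normalize the dual matrix of $\ell$ by $\ell_{MN}p^{MN}=4\,\ell\cdot p$. On a single particle,
$$\ell_{MN}\,\bar{\mathcal Q}^N\mathcal Q^M=2\,\ell\cdot p\;(2-h).$$
The matrix $\ell_{MN}$ annihilates the spinors of leg $2'$, and $2\,\ell\cdot p_{1'}=-s$. Let $\mathcal Q_L$ and $\bar{\mathcal Q}_L$ be the supercharges summed over the legs in $L$. The steps that led to (3.3) now give
$$\ell_{MN}\,\mathcal Q_L^M\bar{\mathcal Q}_L^N\,A_L=-\ell_{MN}\,\bar{\mathcal Q}_{1'}^N\mathcal Q_{1'}^M\,A_L=s\,(2-h_{1'})\,A_L .$$
So the external operator
$$\mathsf J=\frac1s\,\ell_{MN}\,\mathcal Q_L^M\bar{\mathcal Q}_L^N-1\tag{4.16}$$
acts as $1-h_{1'}$. Its antichiral partner $\tilde{\mathsf J}$ acts as $1-\tilde h_{1'}$.

The product $\mathsf J^2\tilde{\mathsf J}^2$ therefore projects leg $1'$ onto the four real scalars. When the external states are four-dimensional gluons, leg $2'$ is then the conjugate scalar, and the trees are those of a minimally coupled scalar of mass $\mu$. The cut for one complex scalar is thus the gluon component of $\Pi^{\rm sc}_{ij}\,\mathcal C_{ij}$, with
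$$\Pi_{ij}^{\rm sc}=\tfrac12\,\mathsf J^2\,\tilde{\mathsf J}^2 .\tag{4.17}$$
This operator is a quartic polynomial in $y$, so the proof of the theorem applies to it unchanged. Eqs. (4.5)–(4.7), (4.15) and (4.17) give $\mathcal R$ for every helicity configuration in terms of Coulomb-branch quadruple cuts.

The all-plus amplitude provides a check. In four-dimensional variables, the only term of $\mathsf J$ or $\tilde{\mathsf J}$ that lowers the Grassmann degree is $\mu/s$ times two antichiral supercharges. The cut is a multiple of the supermomentum delta function, which has degree eight. To reach degree zero, all four factors in (4.17) must contribute that term. The all-plus cut is therefore proportional to $\mu^4$ times the MHV cut of $\mathcal N=4$, which is the relation of [21,22].

## 5 General Discussion & Future Directions

We have expressed the one-loop integrands of pure Yang-Mills theory with $\mathcal N=0,1,2$ through the quadruple cuts of $\mathcal N=4$ sYM, for all multiplicities and helicities. The triangle and bubble coefficients depend on those cuts only through the moments (4.1), with $m\le2$ in the supersymmetric theories and $m\le4$ otherwise. The formulae are exactly as explicit as the $\mathcal N=4$ on-shell functions, and their length grows with the number of those functions.

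Several questions remain open. The operator (3.4) is singular at $s=0$, so it does not decide between the two conventions of [5] for massless bubbles. Renormalization requires $\sum c_{ij}$ to be a fixed multiple of the tree amplitude. Through (4.7) this becomes a linear identity among $\mathcal N=4$ leading singularities, and a direct proof of it could explain the cancellations studied in [24]. The rational terms required massive quadruple cuts, and we do not know whether massless ones suffice.

Finally, section 3.2 used only the supersymmetry Ward identities. It should therefore have counterparts in supergravity and for two-particle cuts at higher loops. Cuts through three or more lines will need a further idea, since the Ward identities eliminate the Grassmann variables of only two legs.

## A The Bubble Coefficient of a Single Box

Let $Y$ be any polynomial on the double cut, and let $b^\sigma$ be given by (4.9). Its constant harmonic is its average $\langle b^\sigma\rangle$ over the real unit sphere. We show that
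$$\langle b^\sigma\rangle=\sum_\pm\sum_{m\ge1}\pm\frac{(w_\pm^\sigma)^m}{J_k}\,\mathsf K_m[Y_{\pm m}]\;+\;(k\to l),\tag{A.1}$$
where $J_k=J_{\{i,j,k\}\sigma}$. The right-hand side is unchanged when $e_\pm$ are rescaled or exchanged.

**Reduction to real data.** Hold $Y$, $R$, $\gamma_k$ and $\gamma_l$ fixed. Both sides of (A.1) are then rational functions of three complex unit vectors: $\hat v_k=-2Rv_k/\gamma_k$, its analogue $\hat v_l$, and the position $\mathbf z_\sigma$ of the solution.

Both sides are also continuous wherever $J_kJ_l\neq0$, which includes the degenerate conics. For the left-hand side this holds because $b^\sigma$ is the unique solution of the finite linear system obtained by multiplying (4.9) by $D_kD_l$. Real points are Zariski dense in the complex sphere, so it suffices to treat three generic real unit vectors.

Choose real orthonormal frames of the same orientation, with third axes $\hat v_k$ and $\hat v_l$. In the frame of $k$ we have
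$$w_\pm=R(z_1\pm iz_2),\qquad\zeta=\gamma_kz_3,\qquad u=\frac{z_1+iz_2}{1+z_3}.$$
Since the orientations agree, the lines $u=\text{const}$ form the same family in both frames.

**Partial fractions on a line.** On a generic line of this family, $\nu_\sigma$, $D_k$ and $D_l$ are affine. So $\nu_\sigma/(D_kD_l)$ vanishes at infinity and is fixed by its two residues. On the conic $D_k=0$ we have $w_+/w_+^\sigma=u/u_\sigma$, and (2.7) gives
$$\frac{\nu_\sigma}{D_kD_l}=\frac{\kappa_k}{J_kD_k}+\frac{\kappa_l}{J_lD_l},\qquad\kappa_k=\frac{u+u_\sigma}{2(u-u_\sigma)} .\tag{A.2}$$

Let $\mathrm{Pol}$ denote the polynomial part of a rational function on each line. It leaves $b^\sigma$ unchanged. Regarding $Y$ as a function of $z_3$ and $u$, and writing $\xi=\zeta_k/\gamma_k$, we obtain
$$b^\sigma=\frac{\kappa_k}{J_k\gamma_k}\,\frac{Y(z_3,u)-Y(\xi,u)}{z_3-\xi}-\mathrm{Pol}\,\frac{t_k^\sigma}{D_k}\;+\;(k\to l).\tag{A.3}$$

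**Averaging.** Remove small round discs about $\pm\hat v_k$, $\pm\hat v_l$ and $\mathbf z_\sigma$, and let their radius tend to zero. The $k$ terms are bounded near $\pm\hat v_l$ and integrable near $\mathbf z_\sigma$. For them, this prescription amounts to integrating first over the azimuth about $\hat v_k$. The same holds with $k$ and $l$ exchanged.

The function $\mathrm{Pol}(t_k^\sigma/D_k)$ contains only non-zero powers of $u$, so its azimuthal average vanishes. For the other term we use $|u|^2=(1-z_3)/(1+z_3)$, so that $|u|>|u_\sigma|$ exactly when $z_3<\xi$. Expanding $\kappa_k$ in a geometric series gives the following azimuthal averages, for $m\geq1$:

| | $\kappa_k\,u^{m}$ | $\kappa_k$ | $\kappa_k\,u^{-m}$ |
|---|---|---|---|
| $z_3<\xi$ | $u_\sigma^{m}$ | $1/2$ | $0$ |
| $z_3>\xi$ | $0$ | $-1/2$ | $-u_\sigma^{-m}$ |

By (2.4), the coefficient of $u^{\pm m}$ in $Y$ is
$$H_{\pm m}(z_3)=R^m(1\pm z_3)^m\,Y_{\pm m}(\gamma_kz_3).$$
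Its contribution to the average is therefore
$$\frac{u_\sigma^{\pm m}}{2J_k\gamma_k}\int_{\mp1}^{\xi}dz_3\,\frac{H_{\pm m}(z_3)-H_{\pm m}(\xi)}{z_3-\xi}.$$
The substitution $1\pm z_3=\theta(1\pm\xi)$ turns this into
$$\frac{(w_\pm^\sigma)^m}{2J_k\gamma_k}\int_0^1\frac{d\theta}{1-\theta}\Big[Y_{\pm m}(\zeta_k)-\theta^m\,Y_{\pm m}\big(\theta\zeta_k\mp(1-\theta)\gamma_k\big)\Big].\tag{A.4}$$
The term $Y_0$ contributes half the sum of the two expressions (A.4) taken at $m=0$. That contribution is odd in $\gamma_k$.

**The second family of lines.** Repeat the calculation with both third axes reversed. This sends $(\gamma_k,\gamma_l)\to(-\gamma_k,-\gamma_l)$ and changes nothing else. Both calculations give $\langle b^\sigma\rangle$, so we may keep only the part even under this reversal. The contribution of $Y_0$ drops out. The even part of (A.4) is $\pm(w_\pm^\sigma)^m\,\mathsf K_m[Y_{\pm m}]/J_k$, which proves (A.1).
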